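\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Alg}{\mathcal A}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\title{An elementary proof of the complete Crouzeix inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the complete Crouzeix inequality with constant~$2$ for matrices of any size. The argument simplifies OpenAI's direct proof: one identity for the double layer potential takes the place of the conformal map and the Faber polynomials.
\end{abstract}

\section{Introduction}
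\label{sec:introduction}

For $A\in M_d(\C)$, let
\begin{equation*}
 W(A):=\{x^*Ax: x\in\C^d,\ \|x\|=1\}
\end{equation*}
denote the numerical range, a compact convex set containing the spectrum. An $m\times m$ matrix $F$ of holomorphic functions is evaluated at~$A$ entry by entry, so that $F(A)$ acts on $\C^m\otimes\C^d$. The case $d\le3$ of the following inequality is the main theorem of Looi~\cite{Looi}. Our argument makes no use of the dimension, so we state it in general.

\begin{theorem}
\label{thm:main}
Let $d,m\ge1$ and $A\in M_d(\C)$. If $F$ takes values in $M_m(\C)$ and is holomorphic near $W(A)$, then
\begin{equation*}
 \|F(A)\|\le2\max_{z\in W(A)}\|F(z)\|\,.
\end{equation*}
\end{theorem}

No smaller constant is possible, as one sees by taking $F(z)=z$ and $A=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$. This matrix has norm~$2$, and its numerical range is the closed unit disk.

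The case $m=1$ is Crouzeix's conjecture~\cite{Crouzeix2004}. The theorem was first known for $d=2$~\cite{BCD}, and for general~$d$ with the constants $11.08$~\cite{Crouzeix2007} and $1+\sqrt2$~\cite{CP}. In 2026, Jin~\cite{Jin} and Lorist and Schwenninger~\cite{LS} settled the case $m=1$, and \AA hag, Czy\.z and Virtanen~\cite{ACV} and Looi~\cite{Looi} settled the case $d\le3$. Looi obtains a bound for columns by iteration, and reduces to it by varying an extremal function and counting dimensions.

OpenAI gave two proofs for all $d$ and~$m$~\cite{OpenAIDirect,OpenAIStructural}, and Putinar and Tsikalas~\cite{PT} extended the method of the first to other domains and classes of operators. For general convex sets, all three papers use the exterior conformal map and its Faber polynomials. The present proof is a simplification of~\cite{OpenAIDirect} and takes three ideas from it: to measure functions in the Hilbert--Schmidt $L^2$ norm of the equilibrium measure, to note that the double layer operator is a contraction in this norm, and to test a pair of singular vectors of $F(A)$ on both products $FG$ and~$GF$. In conformal coordinates, Lemma~\ref{lem:boundary} below is essentially \cite[Proposition~2.2]{OpenAIDirect}.

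The simplification comes at two points. In Section~\ref{sec:boundary}, both halves of that lemma are read off from the Pythagorean identity~\eqref{eq:pythagoras}. This removes the conformal map and its continuation across the boundary, the Faber polynomials and the Grunsky coefficients. In Section~\ref{sec:completion}, a polar decomposition replaces the Fourier analysis of the compressed resolvent and the trace inequality for its blocks. It shows directly that the norm~$N$ of a certain nonzero functional satisfies $\|F(A)\|N\le2N$ when $\|F\|\le1$. No extremal function is needed.

Throughout, $\Omega$ is a bounded convex domain whose positively oriented boundary~$\Gamma$ is $C^\infty$ and has positive curvature. With $\nu$ the outward unit normal and $ds$ arclength, $d\zeta=i\nu\,ds$. We denote by~$\Alg$ the algebra of $M_m(\C)$-valued functions that are continuous on~$\overline\Omega$, holomorphic in~$\Omega$ and smooth on~$\Gamma$. For a matrix~$X$ we put $\Rea X:=(X+X^*)/2$, $|X|:=(X^*X)^{1/2}$ and $\|X\|_{\HS}^2:=\tr X^*X$.

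\section{The boundary estimate}
\label{sec:boundary}

The tools of this section are the Cauchy transform and C.~Neumann's double layer operator~$K$. Inverting $I+K$ is Neumann's method for the Dirichlet problem, and its use for numerical ranges goes back to Delyon and Delyon~\cite{DD}; see also~\cite{PS}.

For smooth $v\colon\Gamma\to M_m(\C)$, let
\begin{equation*}
 Cv(z):=\frac1{2\pi i}\int_\Gamma\frac{v(\zeta)}{\zeta-z}\,d\zeta\quad(z\in\Omega),
 \qquad
 Hv(z):=\frac1{2\pi i}\int_\Gamma\frac{v(\zeta)-v(z)}{\zeta-z}\,d\zeta\quad(z\in\Gamma)\,.
\end{equation*}
We write $Cv^*$ and $Hv^*$ for the transforms of~$v^*$. Plemelj's formulas say that $Cv$ has boundary values $v+Hv$, and that $Hv$ extends continuously to a holomorphic function outside~$\overline\Omega$ vanishing at infinity. (Extend $v$ to a Lipschitz function on~$\C$. The second integral is then continuous in~$z\in\C$ by dominated convergence; it equals $Cv-v$ inside~$\Gamma$ and the Cauchy integral of~$v$ outside.) The integrand of~$Hv$ is smooth on $\Gamma\times\Gamma$, so $Cv\in\Alg$.

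\begin{lemma}
\label{lem:boundary}
There is a probability measure~$\sigma$ on~$\Gamma$, bounded below by a positive multiple of arclength, for which the norm $\|v\|_\sigma:=(\int_\Gamma\|v\|_{\HS}^2\,d\sigma)^{1/2}$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] If $u$ is smooth and Hermitian, then $\|Cu\|_\sigma\le\|u\|_\sigma$.
\item[\textup{(b)}] Every $G\in\Alg$ can be written as $G=Cv+(Cv^*)^*$, where $v$ is smooth, $Cv^*$ is constant and $\|v\|_\sigma\le\|G\|_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\Gamma$, set
\begin{equation*}
 Kv(z):=\frac1\pi\int_\Gamma v(\zeta)\Rea\frac{\nu(\zeta)}{\zeta-z}\,ds
       =\frac1\pi\int_\Gamma v(\zeta)\,d\arg(\zeta-z)\,.
\end{equation*}
The kernel of~$K$ is smooth on $\Gamma\times\Gamma$. It is positive off the diagonal by strict convexity and equals the curvature divided by~$2\pi$ on the diagonal, so it is at least some $\delta>0$. The chord $\zeta-z$ turns through the angle~$\pi$, so $K1=1$. Adding the integrals for $Hv$ and $(Hv^*)^*$ therefore gives
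\begin{equation}
 Kv=v+Hv+(Hv^*)^*,\qquad\text{that is,}\qquad v+Kv=Cv+(Cv^*)^*\quad\text{on }\Gamma\,.
 \label{eq:jump}
\end{equation}

By the maximum principle and the Hahn--Banach theorem, there is a probability measure~$\sigma$ on~$\Gamma$ with $\int h\,d\sigma=h(\infty)$ for every $h$ that is holomorphic outside~$\overline\Omega$, including at infinity, and continuous up to~$\Gamma$. (It is the equilibrium measure.) In particular $\int Hv\,d\sigma=0$, so
\begin{equation}
 \int_\Gamma Kv\,d\sigma=\int_\Gamma v\,d\sigma=\int_\Gamma Cv\,d\sigma\,.
 \label{eq:means}
\end{equation}
Applied to nonnegative scalar functions, the first equality shows that $d\sigma\ge\delta\,ds$. Combined with Jensen's inequality $\|Kv\|_{\HS}^2\le K(\|v\|_{\HS}^2)$, it also gives $\|Kv\|_\sigma\le\|v\|_\sigma$.

The functions $h:=Hv$ and $k:=(Hv^*)^*$ are orthogonal for $\|\cdot\|_\sigma$, because $\tr(k^*h)$ is holomorphic outside~$\overline\Omega$ and vanishes at infinity. Hence $\|v+h\|_\sigma^2+\|v+k\|_\sigma^2=\|v\|_\sigma^2+\|v+h+k\|_\sigma^2$, which by~\eqref{eq:jump} reads
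\begin{equation}
 \|Cv\|_\sigma^2+\|Cv^*\|_\sigma^2=\|v\|_\sigma^2+\|Kv\|_\sigma^2\,.
 \label{eq:pythagoras}
\end{equation}
Taking $v=u=u^*$ proves~(a).

For~(b), the operator $K_0v:=Kv-\delta\int_\Gamma v\,ds$ has a nonnegative kernel of mass less than~$1$, so $I+K_0$ is invertible on continuous functions. This solves $v+Kv=G$ up to an additive constant, which we remove using $(I+K)1=2$. The solution $v=G-Kv$ is smooth. By~\eqref{eq:jump}, the harmonic functions $G-Cv$ and $(Cv^*)^*$ agree on~$\Gamma$, and hence in~$\Omega$. One is holomorphic and the other antiholomorphic, so both equal a constant~$B$. By~\eqref{eq:means}, $B=\int v\,d\sigma=\int Cv\,d\sigma$, and \eqref{eq:pythagoras} yields
\begin{equation*}
 \|G\|_\sigma^2=\|Cv+B\|_\sigma^2=\|Cv\|_\sigma^2+3\|B\|_{\HS}^2
 \ge\|Cv\|_\sigma^2+\|Cv^*\|_\sigma^2\ge\|v\|_\sigma^2\,.\qedhere
\end{equation*}
\end{proof}

\section{The complete bound}
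\label{sec:completion}

We now combine Lemma~\ref{lem:boundary} with the positive kernel of~\cite{DD,CP} and the two products used in \cite[Section~3]{OpenAIDirect}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every neighbourhood of $W(A)$ contains the closure of a domain $\Omega\supset W(A)$ of the kind fixed above: mollify the support function of~$W(A)$ and add a small positive constant. By continuity and scaling, it thus suffices to prove that $c:=\|F(A)\|\le2$ whenever $F\in\Alg$ and $\|F\|\le1$ on~$\Gamma$. We may assume $c>0$.

For $\zeta\in\Gamma$, put $R:=(\zeta I-A)^{-1}$. Since $W(A)$ lies on the inner side of the tangent at~$\zeta$,
\begin{equation*}
 P:=\frac1{2\pi}\Rea(\nu R)=\frac1{2\pi}R^*\Rea[\overline\nu(\zeta I-A)]R\ge0\,.
\end{equation*}
The definition of~$C$ gives $(Cv)(A)=\frac1{2\pi}\int_\Gamma v\otimes\nu R\,ds$ for smooth~$v$, and so
\begin{equation}
 2\int_\Gamma v\otimes P\,ds=(Cv)(A)+(Cv^*)(A)^*\,.
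 \label{eq:layer}
\end{equation}

Choose unit vectors $\xi,\eta$ with $F(A)\xi=c\eta$ and $\eta^*F(A)=c\xi^*$, and let $N$ be the least constant such that
\begin{equation*}
 |\eta^*G(A)\xi|\le N\|G\|_\sigma\qquad\text{for all }G\in\Alg\,.
\end{equation*}
It is finite by Cauchy's formula, since $\sigma$ dominates a multiple of arclength, and it is positive because $\eta^*F(A)\xi=c$.

For smooth Hermitian~$u$, formula~\eqref{eq:layer} and Lemma~\ref{lem:boundary}(a) give
\begin{equation}
\begin{aligned}
 \int_\Gamma\xi^*(u\otimes P)\xi\,ds
 &=\Rea\,\xi^*(Cu)(A)\xi=\frac1c\Rea\,\eta^*(F\cdot Cu)(A)\xi\le\frac Nc\|u\|_\sigma\,,\\
 \int_\Gamma\eta^*(u\otimes P)\eta\,ds
 &=\Rea\,\eta^*(Cu)(A)\eta=\frac1c\Rea\,\eta^*(Cu\cdot F)(A)\xi\le\frac Nc\|u\|_\sigma\,,
\end{aligned}
\label{eq:diagonal}
\end{equation}
because multiplication by~$F$ on either side does not increase $\|\cdot\|_\sigma$. By uniform approximation, the two resulting bounds hold for all continuous Hermitian~$u$.

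Now let $G\in\Alg$ and take $v$ from Lemma~\ref{lem:boundary}(b). As $Cv^*$ is constant, \eqref{eq:layer} becomes $G(A)=2\int_\Gamma v\otimes P\,ds$. At each point of~$\Gamma$, write $v=U|v|$ with $U$ unitary, so that $|v^*|=U|v|U^*$. Cauchy--Schwarz for the positive matrix $|v|\otimes P$ and the vectors $\xi$ and $(U^*\otimes I)\eta$ gives
\begin{equation*}
 2\,|\eta^*(v\otimes P)\xi|\le\xi^*(|v|\otimes P)\xi+\eta^*(|v^*|\otimes P)\eta\,.
\end{equation*}
We integrate and apply~\eqref{eq:diagonal} to $|v|$ and $|v^*|$, which have the same Hilbert--Schmidt norm as~$v$:
\begin{equation*}
 |\eta^*G(A)\xi|\le\frac{2N}c\|v\|_\sigma\le\frac{2N}c\|G\|_\sigma\,.
\end{equation*}
The minimality of~$N$ forces $N\le2N/c$, and therefore $c\le2$.
\end{proof}

\end{document}
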